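\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{definition}{Definition}

\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\ClaimX}[1]{\medskip\noindent\textbf{Claim #1:}}
\newcommand{\ClaimPF}[1]{\smallskip\noindent\textbf{Proof of Claim #1.}}
\newcommand{\ClaimQED}{\hfill{\tiny\mbox{($\Box$)}}\medskip}

\begin{document}

\title{Every $4$-regular $4$-uniform hypergraph has a \\ free set of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of vertices in a hypergraph is free if the remaining vertices can be $2$-colored so that both colors appear in every hyperedge. Thomassen showed that $4$-regular $4$-uniform hypergraphs are $2$-colorable. Henning and Yeo [Discrete Math. 341 (2018), 2285--2292] showed that one vertex can always be left uncolored, and conjectured that a constant fraction of the vertices can. We prove this conjecture. More generally, there is an absolute constant $c>0$ such that, for all $k \ge 4$, every hypergraph on $n$ vertices with degrees at most $k$ and hyperedges of size at least $k$ has a free set of size at least $cn$. The proof combines the structure of Pfaffian bipartite graphs with bounds on the number of perfect matchings.
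\end{abstract}

{\small \textbf{Keywords:} Hypergraphs; $2$-Coloring; Free set; Even cycle; Perfect matching.}\\
\indent{\small \textbf{AMS subject classification:} 05C15, 05C65, 05C69, 05C70}

\section{Introduction}

This paper concerns the number of vertices that a $2$-coloring of a regular hypergraph can leave uncolored. Our notation follows~\cite{HeYe18}. A \emph{hypergraph} $H=(V,E)$ has a finite vertex set $V$ and a finite family $E$ of subsets of $V$, its \emph{hyperedges}, with repetitions allowed. We write $\cH_k$ for the class of hypergraphs that are $k$-\emph{uniform} (each hyperedge has $k$ vertices) and $k$-\emph{regular} (each vertex lies in $k$ hyperedges). A $2$-coloring of $V$ is \emph{proper} if both colors appear in every hyperedge.

The Fano plane belongs to $\cH_3$ and has no proper $2$-coloring. Alon and Bregman~\cite{AlBr88} proved that there is no such example for $k \ge 8$, and Thomassen settled the remaining cases through his work on even directed cycles.

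\begin{thm}{\rm (Thomassen~\cite{Th92})}\label{t:Th}
If $k \ge 4$, then each member of $\cH_k$ has a proper $2$-coloring.
\end{thm}

Henning and Yeo~\cite{HeYe13} call a set $X \subseteq V$ \emph{free} if some $2$-coloring of $V \setminus X$ already puts both colors in every hyperedge. Let $\fr(H)$ be the largest size of a free set. They proved a linear bound for large $k$.

\begin{thm}{\rm (Henning, Yeo~\cite{HeYe13})}
If $k \ge 13$ and $H \in \cH_k$ has $n$ vertices, then $\fr(H) \ge n/5$.
\end{thm}

For $5 \le k \le 8$ they showed in~\cite{HeYe15} that $\fr(H) \ge k-3$. The case $k=4$ required a separate paper, based on a theorem about not-all-equal $3$-SAT.

\begin{thm}{\rm (Henning, Yeo~\cite{HeYe18})}\label{t:HY}
If $H \in \cH_4$, then $\fr(H) \ge 1$.
\end{thm}

To our knowledge this is still the best bound for connected members of $\cH_4$, however large. The closing remarks of~\cite{HeYe18} predict that large connected members have a free set of size~$2$, and go on to propose the following.

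\begin{conj}{\rm (\cite{HeYe18})}\label{conj}
For some constant $c>0$, all sufficiently large connected $H \in \cH_4$ satisfy $\fr(H) \ge c|V(H)|$.
\end{conj}

\section{Main Result}

We prove Conjecture~\ref{conj}, with one constant for all $k \ge 4$ and without assuming regularity.

\begin{thm}\label{t:main}
There is an absolute constant $c>0$ with the following property. If $k \ge 4$ and $H$ is a hypergraph on $n$ vertices in which every vertex has degree at most $k$ and every hyperedge has size at least $k$, then $\fr(H) \ge cn$.
\end{thm}

The order of growth is of course optimal, and the Fano plane rules out $k=3$. The complements of the lines of the Fano plane form a member of $\cH_4$ in which each color needs three vertices, so $c \le 1/7$. Our argument is asymptotic, and we do not compute a value of $c$. Applied to the open neighborhoods of a graph, the theorem gives the following.

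\begin{cor}
Every $k$-regular graph of order $n$ with $k \ge 4$ has two disjoint total dominating sets whose union has at most $(1-c)n$ vertices.
\end{cor}

We start, as in~\cite{HeYe18}, from the vertices that are alone in their color in some hyperedge. If free sets are small, then in every proper coloring these vertices and hyperedges are paired by an almost perfect matching of the incidence graph. In Section~\ref{S:even} we show that some coloring makes this matching avoid any given induced matching whose deletion leaves the incidence graph matching covered. In Section~\ref{S:proof} we construct such an induced matching that no coloring can avoid. The construction depends on whether the incidence matrix has a large or a small kernel over $\mathbb{F}_2$.

\section{Terminology and Definitions}

Graphs are simple. A connected graph is \emph{matching covered} if each of its edges lies in a perfect matching. A cycle is \emph{central} if deleting its vertices leaves a graph with a perfect matching. A matching is \emph{induced} if no edge joins two of its members.

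Let $H=(V,E) \in \cH_4$. Two vertices are adjacent if a hyperedge contains both, and distance and connectivity in $H$ refer to this adjacency. The \emph{incidence graph} $B$ of $H$ is the $4$-regular bipartite graph with sides $E$ and $V$ that has an edge $ev$ whenever $v \in e$. We call the elements of $E \cup V$ the \emph{nodes} of $B$. A coloring is a map $x \colon V \to \{1,-1\}$, and $x^S$ is obtained from $x$ by changing the colors on $S \subseteq V$.

\begin{definition}
Let $x$ be a proper coloring. A hyperedge $e$ \textbf{fixes} $v \in e$ if no other vertex of $e$ has the color of $v$. A hyperedge with two vertices of each color is \textbf{balanced}; any other fixes exactly one vertex. Let $F(x)$ be the matching of $B$ consisting of the edges $ev$ such that $e$ is the only hyperedge that fixes $v$. In this situation we write $e=e_v$.

A vertex is \textbf{good} if it and the four hyperedges containing it are all covered by $F(x)$. Otherwise it is \textbf{bad}.
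\end{definition}

Whether $v$ is good depends only on the colors within distance~$2$ of $v$.

\begin{definition}
Let $G$ be a spanning subgraph of $B$ and $M$ a matching of $G$. The digraph $D(G,M)$ has vertex set $V$, and an arc $v \to u$ whenever $ev \in M$ and $eu \in E(G) \setminus M$ for some $e$. For a proper coloring $x$ we put $D_x=D(B,F(x))$.
\end{definition}

Every arc of $D_x$ joins vertices of opposite colors, and a good vertex has in-degree and out-degree~$3$. We identify the directed cycles of $D_x$ with the $F(x)$-alternating cycles of $B$. For a cycle $Z$ of $B$, let $V(Z)$ be its set of nodes in $V$ and let $|Z|=|V(Z)|$.

We use the following standard facts~\cite{LoPl86}. A spanning subgraph $G$ of $B$ is matching covered if and only if $|N_G(A)|>|A|$ for all $\emptyset \ne A \subsetneq E$. If $M$ is a perfect matching of $G$, this is also equivalent to $D(G,M)$ being strongly connected. By K\H{o}nig's theorem, the edges of a bipartite graph of maximum degree $k$ split into $k$ matchings. In particular, connected regular bipartite graphs are matching covered.

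\section{Even Cycles}\label{S:even}

The aim of this section is Theorem~\ref{t:avoid}, which produces colorings with $F(x)$ disjoint from a prescribed set. We begin with the well-known passage from even directed cycles to colorings (see~\cite{AlBr88,Se74,Th92}).

\begin{lem}\label{l:color}
Let $H \in \cH_4$, and let $G$ be a spanning subgraph of its incidence graph with a perfect matching $M$. If $D(G,M)$ has an even directed cycle that can be reached from every vertex, then $H$ has a proper coloring $x$ with $F(x) \subseteq E(G)$.
\end{lem}
\proof Color the cycle alternately. Then repeatedly take an uncolored vertex with a colored out-neighbor, and give it the color opposite to that neighbor. In the end every hyperedge has two neighbors in $G$ of opposite colors, and it can fix no vertex other than these two.\qed

A bipartite graph is \emph{Pfaffian} if it can be oriented so that every central cycle has an odd number of edges in each direction. A \emph{brace} is a matching covered bipartite graph in which any two disjoint edges lie in a perfect matching. Braces with at least six vertices are $3$-connected~\cite[3.2]{RST99}. Suppose that the graphs $G_1$ and $G_2$ intersect exactly in a $4$-cycle $C_0$, central in their union, and that each has a vertex outside $C_0$. A \emph{$4$-sum} of $G_1$ and $G_2$ is obtained from $G_1 \cup G_2$ by deleting some, possibly none, of the edges of $C_0$.

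\begin{thm}{\rm (Robertson, Seymour, Thomas~\cite[1.3]{RST99}; see also McCuaig~\cite{Mc04})}\label{t:RST}
Every Pfaffian brace other than the Heawood graph can be built from planar braces by repeated $4$-sums.
\end{thm}

\begin{lem}\label{l:two}
Every Pfaffian brace with at least six vertices, other than the Heawood graph, contains two disjoint $4$-cycles.
\end{lem}
\proof We prove by induction that each graph $G$ with at least six vertices built as in Theorem~\ref{t:RST} has the following property: it contains a $4$-cycle, each of its $4$-cycles is disjoint from another one, and it contains no $K_{2,3}$.

Let $G$ first be a plane brace. Its $4$-cycles are central, so each has an even number of vertices on either side. If $G$ contained $K_{2,3}$, then each of the three regions of this subgraph would hold an even number of vertices, and $G$ would have odd order. So it does not.

By Euler's formula, $G$ has at least $6+\sum_v (d(v)-3)$ faces of length~$4$, and every term of the sum is nonnegative. Let $C$ be a $4$-cycle. Its vertices have $\sum_{v \in C} d(v)$ face corners in all, and on each side of $C$ the corners at the two ends of an edge of $C$ belong to the same face. Hence on each side the corners outnumber the faces meeting $C$ by three if that side is a face, and by at least four otherwise. At most one side is a face. So at most $5+\sum_{v \in C}(d(v)-3)$ faces meet $C$, and some face of length~$4$ is disjoint from $C$.

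Now let $G$ be a $4$-sum along $C_0$ of bipartite graphs $G_1$ and $G_2$ with the property. Suppose that a $4$-cycle of $G$ meets both $G_1-V(C_0)$ and $G_2-V(C_0)$. Its other two vertices are then opposite vertices of $C_0$, which gives a $K_{2,3}$ in $G_1$. Thus every $4$-cycle of $G$ lies in $G_1$ or in $G_2$. Any two vertices of $K_{2,3}$ lie on a common $4$-cycle, so $G$ has no $K_{2,3}$. Finally, each $G_i-V(C_0)$ contains a $4$-cycle, and every $4$-cycle of $G$ is disjoint from one of these two.\qed

A vertex set $X$ in a matching covered bipartite graph $G$ is \emph{tight} if every perfect matching has exactly one edge leaving $X$. It is \emph{nontrivial} if $X$ and its complement both have at least three vertices. Let $J$ be obtained by contracting the complement of a tight set $X$ to a vertex $t$ and deleting parallel edges. We need three known facts.
\begin{itemize}
\item $J$ is bipartite and matching covered, its perfect matchings extend to perfect matchings of $G$, and its tight sets avoiding $t$ are tight in $G$~\cite{Lo87}.
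\item A matching covered bipartite graph with no nontrivial tight set is a brace~\cite{Lo87}.
\item If $G$ is Pfaffian, then so is $J$~\cite{LiRe91,VaYa89}.
\end{itemize}

The next result is a variant of the even cycle theorems of Thomassen~\cite{Th92} and McCuaig~\cite{Mc00}. For $Y=\emptyset$ it is the case $k=4$ of Theorem~\ref{t:Th}.

\begin{thm}\label{t:avoid}
Let $B$ be the incidence graph of $H \in \cH_4$, and let $Y$ be an induced matching of $B$ such that $B-Y$ is matching covered. Then $H$ has a proper coloring $x$ with $F(x) \cap Y=\emptyset$.
\end{thm}
\proof The graph $G=B-Y$ has minimum degree at least~$3$, and no two of its nodes of degree~$3$ are adjacent. A central cycle of $G$ whose length is divisible by~$4$ is an even directed cycle of $D(G,M)$ for a suitable perfect matching $M$, and then Lemma~\ref{l:color} applies. Suppose that there is no such cycle. Orienting all edges from $E$ to $V$ shows that $G$ is Pfaffian.

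If $G$ has a nontrivial tight set, take a minimal one and define $J$ and $t$ as above. Otherwise let $J=G$ and let $t$ be any node. In both cases $J$ is a Pfaffian brace, and the nodes other than $t$ and its neighbors have the same degree in $J$ as in $G$. The side of $t$ contains such a node, so $J$ has at least six nodes. Also, $J$ is not the Heawood graph, because that graph is cubic and has an edge avoiding any given vertex and its neighbors. By Lemma~\ref{l:two}, some $4$-cycle of $J$ avoids $t$. It is central in $J$, and therefore in $G$, a contradiction.\qed

\section{Proof of Theorem~\ref{t:main}}\label{S:proof}

We shall compare two bounds on the number of perfect matchings. Lower bounds of this kind were already used for hypergraph coloring in~\cite{AlBr88}.

\begin{thm}{\rm (Schrijver~\cite{Sc98})}\label{t:Sch}
A $4$-regular bipartite graph on $2n$ vertices has at least $(27/16)^n$ perfect matchings.
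\end{thm}

\begin{thm}{\rm (Horak, Kim~\cite{HoKi})}\label{t:HK}
A connected cubic graph on $2m$ vertices has at most $6$, $9$ and $13$ perfect matchings for $m=3$, $4$ and $5$, respectively, and at most $4\phi_{m-1}$ for $m \ge 6$. Here $\phi_1=\phi_2=1$, $\phi_3=2,\ldots$ are the Fibonacci numbers.
\end{thm}

The bound in Theorem~\ref{t:HK} is at most $1.68^m$ for $m \ge 5$ and at most $2 \cdot 1.68^m$ for $m \in \{3,4\}$. Note that $1.68<27/16$. We also need two easy lemmas.

\begin{lem}\label{l:bad}
If $x$ is a proper coloring of $H \in \cH_4$, then $F(x)$ misses at most $26\,\fr(H)$ nodes on each side of $B$, and at most $130\,\fr(H)$ vertices are bad.
\end{lem}
\proof Let $\lambda$ be the number of vertices fixed by no hyperedge. Any pairwise nonadjacent set of them is free, and each vertex has at most $12$ neighbors, so $\lambda \le 13\,\fr(H)$. Since $|E|=|V|$ and each hyperedge fixes at most one vertex, at most $\lambda$ vertices are fixed more than once. So $F(x)$ misses at most $2\lambda$ nodes on each side, and at most $2\lambda+8\lambda$ vertices are bad.\qed

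\begin{lem}\label{l:random}
A graph of maximum degree at most $\Delta$ has a random independent set $I$ such that $\Pr(I \cap A=\emptyset) \le \exp(-|A|/(\Delta+1)^3)$ for every vertex set $A$.
\end{lem}
\proof Give the vertices independent uniform labels in $[0,1]$, and let $I$ be the set of strict local minima. At least $|A|/(\Delta+1)^2$ vertices of $A$ have pairwise disjoint closed neighborhoods. They lie in $I$ independently, each with probability at least $1/(\Delta+1)$.\qed

We now turn to the main result, which we restate in short form.

\medskip
\noindent\textbf{Theorem~\ref{t:main}.} \emph{For some $c>0$ and all $k \ge 4$, every hypergraph $H$ with degrees at most $k$ and hyperedges of size at least $k$ satisfies $\fr(H) \ge c|V(H)|$.}

\medskip
\noindent\textbf{Proof of Theorem~\ref{t:main}.}
We first reduce to $\cH_4$. Shrink every hyperedge to size $k$, split the incidence graph into $k$ matchings, and keep four of them. The result is $4$-uniform with maximum degree at most~$4$, and its free sets are free in $H$. Take four copies of it, and for each vertex $v$ add $4-d(v)$ hyperedges, each consisting of the four copies of $v$. This gives a member of $\cH_4$, and a quarter of any of its free sets lies in one copy. As $\fr$ is additive over components, it suffices to treat connected members of $\cH_4$.

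Suppose then that there is a sequence of connected hypergraphs $H=(V,E) \in \cH_4$, of order $n$, with $\fr(H)/n \to 0$. By Theorem~\ref{t:HY}, $n \to \infty$. Asymptotic notation refers to this sequence, and we take $n$ large. All estimates are uniform over the proper colorings of $H$, but may depend on constants that have been fixed. By Lemma~\ref{l:bad}, every proper coloring has $o(n)$ bad vertices.

Let $N_r(v)$ be the set of vertices within distance $r$ of $v$. Given a proper coloring $x$, call $v$ \emph{$r$-stable} if no proper coloring that agrees with $x$ outside $N_r(v)$ has a bad vertex in $N_r(v)$.

\ClaimX{A} For fixed $r$, all but $o(n)$ vertices are $r$-stable.

\ClaimPF{A} Among the vertices that are not $r$-stable, choose a constant fraction at pairwise distances greater than $2r+2$. For each chosen $v$, recolor $N_r(v)$ by a coloring that witnesses its instability. The combined coloring agrees with that witness on $N_{r+2}(v)$. It is therefore proper and has a bad vertex in each chosen ball. So only $o(n)$ vertices were chosen.\ClaimQED

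The \emph{closure} $S(Z)$ of a directed cycle $Z$ of $D_x$ is obtained from $V(Z)$ by repeatedly adding a vertex that has three out-neighbors in the current set, for as long as possible.

Disjoint directed cycles $Z$ and $Z'$ have disjoint closures. Indeed, no vertex of $Z'$ enters $S(Z)$, since its successor would have to enter earlier, and likewise with $Z$ and $Z'$ interchanged. So all out-neighbors of a vertex of $S(Z) \cap S(Z')$ lie in both closures and entered $S(Z)$ before it. Hence there is no earliest such vertex.

Call $Z$ \emph{tidy} if its closure $S$ has fewer than $\sqrt n$ vertices, $x^S$ is proper, and all vertices of the hyperedges meeting $S$ are good for both $x$ and $x^S$.

\ClaimX{B} Fix $K$, and consider the directed cycles $Z$ of $D_x$ with $|Z| \le K$. There is a constant $C_K$ such that, for every $s$, at most $C_Kn/s$ of them have $|S(Z)|>s$. All but $o(n)$ of them are tidy.

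\ClaimPF{B} Each of these cycles meets a bounded number of the others. They therefore split into a bounded number $C_K$ of families of disjoint cycles, which gives the first statement.

Fix $s$. Suppose that $S=S(Z)$ has at most $s$ vertices and that $Z$ has an $s$-stable vertex $z$. Every hyperedge meeting $S$ lies in $N_s(z)$, so it equals $e_v$ for some $v$. By the definition of closure, $v$ has an out-neighbor in $S$ if $v \in S$, and one outside $S$ if $v \notin S$. Hence $x^S$ is proper, and stability shows that $Z$ is tidy. By Claim~A, at most $C_Kn/s+o(n)$ of the cycles are not tidy, and $s$ was arbitrary.\ClaimQED

Call $S \subseteq V$ \emph{even} if $|S \cap e|$ is even for all $e \in E$.

\ClaimX{C} Let $Z$ be tidy, with closure $S$. Then the following hold.
\begin{enumerate}
\item[(a)] $S$ is even, and each vertex of $Z$ has exactly one out-neighbor in $S$.
\item[(b)] Exactly $|Z|$ vertices outside $S$ have an out-neighbor in $S$. Each has two, and their third out-arcs form disjoint directed cycles. We call these cycles the \emph{children} of $Z$.
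\item[(c)] $|Z| \ge 4$.
\item[(d)] $S$ and the children are determined by $Z$ as a cycle of $B$. That is, they are the same for all colorings for which $Z$ is tidy.
\end{enumerate}

\ClaimPF{C} A hyperedge meeting $S$ is split three to one by both $x$ and $x^S$, so $S$ is even. Let $P=\{v : |e_v \cap S|=2\}$, where $e_v$ refers to $x$. For $v \in P$, let $v^+$ be the other vertex of $e_v$ on the same side of the partition $(S,V \setminus S)$ as $v$. Under $x^S$ the hyperedge $e_v$ fixes $v^+$ instead of $v$. Every hyperedge not of this form lies in $S$ or misses $S$, so what it fixes does not change. As each $v \in P$ is still fixed under $x^S$, the map $v \mapsto v^+$ is a permutation of $P$.

We have $P \cap S \subseteq V(Z)$, and for $v \in P \cap S$ the vertex $v^+$ is the successor of $v$ on $Z$. So $P \cap S$ is empty or equals $V(Z)$. Exactly $2|P \cap S|$ arcs leave $S$ and $2|P \setminus S|$ arcs enter it. These numbers are equal because the vertices of $S$ are good. Moreover $P \ne \emptyset$, since $H$ is connected. Hence $P \cap S=V(Z)$ and $|P \setminus S|=|Z|$, which proves (a) and (b).

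Colors alternate along $Z$, so $|Z|$ is even. If $|Z|=2$, then $S=V(Z)$ consists of two vertices of opposite colors. These cannot be out-neighbors of one vertex, contrary to (b). This proves (c).

For (d), note that $S$ is the smallest set that contains $V(Z)$ and meets no hyperedge in exactly three vertices. The children are formed by the edges $ev$ of $B$ with $e$ not on $Z$, $|e \cap S|=2$ and $v \notin S$.\ClaimQED

The even sets form a vector space over $\mathbb{F}_2$. Let $\rho$ be its dimension. The next three claims show that $\rho=o(n)$.

\ClaimX{D} For each $\alpha>0$ there are $K$ and $\beta>0$ such that, if $\rho \ge \alpha n$, then for every proper coloring $x$ the digraph $D_x$ has at least $\beta n$ disjoint directed cycles $Z$ with $|Z| \le K$.

\ClaimPF{D} Let $\mathcal{E}$ be the space of even sets containing no bad vertex of $x$. Its dimension is at least $\alpha n-o(n)$. For $S \in \mathcal{E}$ the coloring $x^S$ is proper, since $S$ misses the balanced hyperedges and the others remain split three to one. Call two vertices equivalent if each $S \in \mathcal{E}$ contains both or neither. There are at least $\dim \mathcal{E}$ classes, so at least $\alpha n/3$ classes have size at most $2/\alpha$.

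Define a linear operator $\Lambda$ on $\mathbb{R}^V$ by
\[
(\Lambda y)(v)=\sum_{e \ni v}\ \sum_{u \in e \setminus \{v\}} y(u).
\]
If $y$ is a proper coloring, then $|\Lambda y| \le 12$ everywhere, and $(\Lambda y)(v)=-3y(v)+3y(v)=0$ when $v$ is good for $y$. Thus $\|\Lambda x^S\|^2=o(n)$ for all $S \in \mathcal{E}$.

For a class $W$, let $x_W$ equal $x$ on $W$ and $0$ elsewhere. For uniformly random $S \in \mathcal{E}$ we have $x^S=\sum_W \varepsilon_Wx_W$, where the signs satisfy $\mathbb{E}(\varepsilon_W\varepsilon_{W'})=0$ for $W \ne W'$. Therefore
\[
\sum_W \|\Lambda x_W\|^2=\mathbb{E}\,\|\Lambda x^S\|^2=o(n).
\]
The vectors $\Lambda x_W$ are integral, so all but $o(n)$ of them vanish. Consequently at least $\alpha n/4$ classes $W$ satisfy $|W| \le 2/\alpha$ and $\Lambda x_W=0$ and have no bad vertex within distance~$1$.

Take such a class. Let $a(v)$ be the number of out-neighbors of $v$ in $W$, and put $T=\{v : a(v)>0\}$. The sum of $x_W$ over a hyperedge $e_w$ is $x(w)(\mathbf{1}_W(w)-a(w))$. Since arcs join opposite colors, the equation $(\Lambda x_W)(v)=0$ at a good vertex $v$ reads
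\[
\sum_{w \to v}\bigl(a(w)-\mathbf{1}_W(w)\bigr)=a(v)+3 \cdot \mathbf{1}_W(v).
\]
The right side is positive for $v \in W \cup T$, so every such $v$ has an in-neighbor in $T$. Hence $T$ contains a directed cycle. Also $|T| \le 3|W| \le K$, where $K=\lceil 6/\alpha \rceil$. A vertex lies in the sets $T$ of at most three classes, so we can greedily choose at least $\alpha n/(12K)$ of these cycles to be disjoint.\ClaimQED

For each cycle $Z$ of $B$ that is tidy for some proper coloring, select one child $\sigma(Z)$. By Claim~C(d), this selection need not refer to a coloring. Given a constant $s$, call $Z$ \emph{usable} if there is a proper coloring for which $Z$ and $\sigma(Z)$ are both tidy, with closures of size at most $s$. For usable $Z$, fix a labeling $\sigma(Z)=z_1f_1z_2f_2 \ldots z_\ell f_\ell z_1$ with $z_i \in V$ and $f_i \in E$, where $\ell \ge 4$ by Claim~C(c). Put
\[
Y(Z)=\{f_1z_1,\,f_2z_3\} \qquad\mbox{and}\qquad U(Z)=S(Z) \cup S(\sigma(Z)).
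\]
Each of the two perfect matchings of the cycle $\sigma(Z)$ has an edge in $Y(Z)$. Thus, for every proper coloring $x$,
\begin{equation}\label{e:block}
\mbox{if $\sigma(Z)$ is a directed cycle of $D_x$, then $F(x) \cap Y(Z) \ne \emptyset$.}
\end{equation}
Two usable cycles \emph{conflict} if some hyperedge meets both of their sets $U$. These sets are connected and have at most $2s$ vertices, so each usable cycle conflicts with at most $\Delta(s)$ others, for some constant $\Delta(s)$.

\ClaimX{E} Let $\cI$ be a family of usable cycles, no two of which conflict, and let $Y=\bigcup_{Z \in \cI}Y(Z)$. Then $Y$ is an induced matching and $B-Y$ is matching covered.

\ClaimPF{E} The hyperedge $f_i$ consists of $z_i$, $z_{i+1}$ and two vertices of $S(Z)$, so $z_3 \notin f_1$ and $z_1 \notin f_2$. As there are no conflicts, $Y$ is an induced matching.

Let $\emptyset \ne A \subsetneq E$, let $N=N_{B-Y}(A)$, and let $X=A \cup N$. Call an edge of $B$ \emph{crossing} if it has exactly one end in $X$. It is \emph{negative} if that end is in $A$, and \emph{positive} otherwise. All negative edges lie in $Y$, and $4(|N|-|A|)$ is the number of positive edges minus the number of negative edges. We must show that this is positive. If no edge is negative, this holds because $B$ is connected. Otherwise, as the sets $U(Z)$ are disjoint, it suffices to prove the following: if $Z \in \cI$ and $Y(Z)$ contains $j \ge 1$ negative edges, then at least $2j+1$ crossing edges have an end in $U(Z)$.

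Put $Z'=\sigma(Z)$, and work with a coloring for which $Z$ and $Z'$ are tidy. By symmetry, let $f_1z_1$ be negative. Then $f_1 \in X$ and $z_1 \notin X$, and so $f_\ell \notin X$. The cycle $Z'$ has a positive even number of crossing edges. The edges of $B$ with an end in $S(Z)$ form a connected graph, and its degrees are even by Claim~C(a). This graph contains $f_1$ and $f_\ell$ but no edge of $Z'$, so it supplies two more crossing edges.

We are done unless $j=2$ and $Z'$ has exactly two crossing edges. In that case $z_2$ is the only vertex of $V(Z')$ in $X$. By Claim~C(a), only one of the three in-neighbors of $z_2$ lies on $Z'$. Let $w$ be another. Since $S(Z')$ is even, $e_w$ contains a vertex $u \ne z_2$ of $S(Z')$. Every vertex of $S(Z') \setminus V(Z')$ has an out-neighbor other than $z_2$ that entered the closure earlier. Following such arcs from $u$ until we reach $Z'$, we obtain a walk $z_2,e_w,u,\ldots$ in $B$ that ends in $V(Z') \setminus \{z_2\}$. This walk has a crossing edge. Its edges are not on $Z'$, and they have an end in $S(Z')$, which is disjoint from $S(Z)$. So we have found a fifth crossing edge.\ClaimQED

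\ClaimX{F} $\rho=o(n)$.

\ClaimPF{F} Suppose that $\rho \ge \alpha n$ along a subsequence, where $\alpha>0$. Take $K$ and $\beta$ from Claim~D and fix $s \ge 16C_K/\beta$. There is a constant $C'$ such that $B$ has at most $C'n$ cycles $Z$ with $|Z| \le K$. Fix $L$ so large that
\[
C'\exp\bigl(-L/(2(\Delta(s)+1)^3)\bigr)<\beta/4 .
\]
A \emph{chain} is a sequence $Z_0,\ldots,Z_L$ of distinct cycles of $B$ such that $|Z_0| \le K$, $Z_{i+1}=\sigma(Z_i)$ for $i<L$, and at least $L/2$ of $Z_0,\ldots,Z_{L-1}$ are usable. A chain is determined by $Z_0$, so there are at most $C'n$ chains. Apply Lemma~\ref{l:random} to the conflict graph. It gives a family $\cI$ of usable cycles without conflicts such that fewer than $\beta n/4$ chains have none of $Z_0,\ldots,Z_{L-1}$ in $\cI$. By Claim~E and Theorem~\ref{t:avoid}, there is a proper coloring $x$ for which $F(x)$ misses every $Y(Z)$ with $Z \in \cI$. By~(\ref{e:block}), fewer than $\beta n/4$ chains consist of directed cycles of $D_x$. We now exhibit at least $\beta n/4$ such chains.

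Start with the disjoint cycles of $D_x$ given by Claim~D. Repeatedly discard the cycles that are not tidy and apply $\sigma$ to the rest. Lengths never increase. Children of disjoint tidy cycles are disjoint, since a common vertex would have two out-neighbors in each of two disjoint closures. By Claim~B, each round discards $o(n)$ cycles. We thus obtain at least $\beta n/2$ sequences $Z_0,\ldots,Z_L$ of tidy cycles with $Z_{i+1}=\sigma(Z_i)$, whose $i$th terms are pairwise disjoint for each $i$.

The terms of one sequence are distinct. For suppose that $Z_i=Z_j$ with $i<j$. Then $Z_i,\ldots,Z_j$ have equal lengths, so $Z_{h+1}$ is the only child of $Z_h$ for $i \le h<j$. Hence no arc enters $U=\bigcup_{i \le h<j}S(Z_h)$. The vertices of $U$ are good, so no arc leaves $U$ either, and every hyperedge meeting $U$ lies in $U$. As $|U|<L\sqrt n<n$, this contradicts the connectivity of $H$.

If a term $Z_i$ with $i<L$ is not usable, then $S(Z_i)$ or $S(Z_{i+1})$ has more than $s$ vertices. By Claim~B, for each $i$ this happens in at most $2C_Kn/s$ sequences. So at most $4C_Kn/s \le \beta n/4$ sequences have more than $L/2$ such terms. The remaining sequences, at least $\beta n/4$ in number, are chains. This is a contradiction.\ClaimQED

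\ClaimX{G} $H$ has $2^{o(n)}$ proper colorings. For each of them, every family of disjoint directed cycles in $D_x$ has size $o(n)$.

\ClaimPF{G} A proper coloring has $o(n)$ balanced hyperedges, and two proper colorings with the same balanced hyperedges differ on an even set. So Claim~F gives the first statement. The closures of disjoint tidy cycles are disjoint nonempty even sets, and hence linearly independent. By Claim~B, a family of disjoint directed cycles therefore has at most $\rho+o(n)+n/K$ members, for every fixed $K$.\ClaimQED

\ClaimX{H} After passing to a subsequence, there are a constant $\gamma>0$ and a perfect matching $M$ of $B$ such that $|M \cap F(x)| \ge \gamma n$ for every proper coloring $x$.

\ClaimPF{H} Suppose that $u$ is good for $x$ and that the edge $e_uu$ lies on a $4$-cycle with nodes $u,e_u,v,f$. As $u$ and $v$ have opposite colors, the vertex fixed by $f$ is one of them. It is not $u$, so $f=e_v$ and $u$ lies on a directed $2$-cycle. By Claim~G and the bound on the degrees, only $o(n)$ edges of $F(x)$ lie on $4$-cycles of $B$.

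Let $E^*$ be the set of hyperedges at which at least three edges of $B$ lie on $4$-cycles. Let $F^*$ be the set of edges at $E^*$ that lie on no $4$-cycle, of which there is at most one per hyperedge. For every $x$, all but $o(n)$ members of $E^*$ are covered by $F(x) \cap F^*$. Hence $|F^*|=|E^*|-o(n)$ and $|F^* \setminus F(x)|=o(n)$. Some perfect matching contains at least a quarter of $F^*$, and it proves the claim if $|E^*|/n$ is bounded away from zero along a subsequence.

We may therefore assume that $|E^*|=o(n)$. The cubic bipartite graphs with at most eight nodes are $K_{3,3}$ and the cube, and all their edges lie on $4$-cycles. So $B$ has only $o(n)$ disjoint subgraphs of this kind.

Fix a small $\gamma>0$ and a proper coloring $x$. We count the perfect matchings $M$ with $|M \cap F(x)|<\gamma n$. Let $M_0$ consist of the edges of $M$ that belong to $F(x)$ or have an end not covered by $F(x)$, so that $|M_0| \le 2\gamma n$. Let $G$ be obtained from $B-F(x)$ by deleting the ends of the edges of $M_0$. Then $M \setminus M_0$ is a perfect matching of $G$. The graph $G$ has maximum degree at most~$3$, and the sum of $3-d_G$ takes the same value $p \le 8\gamma n$ on both sides.

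Add $p$ disjoint copies of $K_{3,3}$ minus an edge. Join the two nodes of degree~$2$ in each copy to opposite sides of $G$, so as to obtain a cubic bipartite graph $G'$. Every perfect matching of $G$ extends to $G'$. The graph $G'$ has at most $n+24\gamma n$ nodes per side, and at most $p+o(n) \le 9\gamma n$ components with at most eight nodes. Apply Theorem~\ref{t:HK} to each component, and sum over $x$ and $M_0$ using Claim~G. The number of perfect matchings that have fewer than $\gamma n$ edges in some $F(x)$ is at most
\[
2^{o(n)} \cdot \Bigl(\sum_{i \le 2\gamma n}\binom{4n}{i}\Bigr) \cdot 2^{9\gamma n} \cdot 1.68^{\,n+24\gamma n}.
\]
For small enough $\gamma$ this is less than $(27/16)^n$, and the claim follows from Theorem~\ref{t:Sch}.\ClaimQED

Fix $M$ as in Claim~H. Much as in~\cite{HeYe18}, we now pass to the $3$-regular pieces left by a perfect matching. Let $Q_1,\ldots,Q_q$ be the components of $B-M$.

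\ClaimX{I} For every proper coloring $x$ we have $|M \cap F(x)| \ge 2q-o(n)$. If $B-M$ has no $4$-cycle, then $|M \cap F(x)| \ge 3q-o(n)$.

\ClaimPF{I} By Claim~G, for all but $o(n)$ components $Q$, the vertices of $H$ in $Q$ are good and span no directed cycle of $D_x$. Take such a component, and order these vertices so that each comes after its out-neighbors in $Q$. Call $v$ an \emph{anchor} if $e_vv \in M$. If $v$ is not an anchor, then $e_v$ lies in $Q$, and its other two neighbors in $Q$ are earlier vertices of color $-x(v)$. It suffices to show that $Q$ has at least three anchors, or has two anchors and a $4$-cycle.

Suppose that $Q$ has at most two anchors. It has at least three vertices of $H$, so there is a first non-anchor $b$. The other two neighbors $u_1,u_2$ of $e_b$ in $Q$ are anchors. If there is no further non-anchor, then $Q=K_{3,3}$. Otherwise let $b'$ be the second one. The other two neighbors of $e_{b'}$ in $Q$ have equal colors and lie in $\{u_1,u_2,b\}$, so they are $u_1$ and $u_2$. In both cases $Q$ has a $4$-cycle.\ClaimQED

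Form a digraph $\Gamma$ on $Q_1,\ldots,Q_q$ with an arc from the component of $e$ to the component of $v$ for each $ev \in M$. It is connected, and in-degrees equal out-degrees, so it is strongly connected.

Suppose first that some component, say $Q_1$, has a $4$-cycle. When $B-M$ is split into three perfect matchings, one of them, $M'$, contains two opposite edges of this cycle. Let $R \subseteq M$ correspond to a spanning tree of $\Gamma$ directed towards $Q_1$, and let $G=(B-M)+R$. Each $Q_i$ is matching covered, so $D(G,M')$ has a directed $2$-cycle that can be reached from every vertex. Lemma~\ref{l:color} gives a proper coloring $x$ with $M \cap F(x) \subseteq R$. Thus $|M \cap F(x)|<q$. Claim~I now gives $q=o(n)$, and so $|M \cap F(x)|=o(n)$, contrary to Claim~H.

Hence $B-M$ has no $4$-cycle. Let $R \subseteq M$ correspond to the union of two spanning trees of $\Gamma$, one directed towards $Q_1$ and one away from it. Then $|R| \le 2q$, and $B-Y$ is matching covered for every $Y \subseteq M \setminus R$. By Claims~H and~I, every proper coloring $x$ satisfies
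\[
|(M \setminus R) \cap F(x)| \ge |M \cap F(x)|-2q \ge \tfrac13|M \cap F(x)|-o(n) \ge \gamma n/4 .
\]
Call two edges of $M \setminus R$ adjacent if an edge of $B$ joins them. This defines a graph of maximum degree at most~$6$. By Lemma~\ref{l:random}, there is a random induced matching $Y \subseteq M \setminus R$ that misses any given $F(x)$ with probability at most $\exp(-\gamma n/(4 \cdot 7^3))$. There are only $2^{o(n)}$ proper colorings, so some choice of $Y$ meets every $F(x)$. This contradicts Theorem~\ref{t:avoid} and proves Theorem~\ref{t:main}.\qed

\section{Closing Remarks}

We have shown that the single free vertex of Theorem~\ref{t:HY} can be replaced by a constant fraction of all vertices. In particular, every sufficiently large member of $\cH_4$ has a free set of size~$2$. Henning and Yeo~\cite{HeYe18} suggest that order at least~$8$ may already be enough for this, and our argument does not decide that question. Nor does it determine the best constant in Theorem~\ref{t:main}. We know of no example that excludes $c=1/7$.

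Since Theorem~\ref{t:HY} was obtained through not-all-equal satisfiability, it is worth noting that Theorem~\ref{t:main} fails once negated literals are allowed. For $m \ge 3$, take variables $a_i,b_i$ with $i \in \mathbb{Z}_m$ and the not-all-equal clauses
\[
(a_i,\,b_i,\,a_{i+1},\,\overline{b}_{i+1}) \qquad\mbox{and}\qquad (a_i,\,b_i,\,\overline{a}_{i+1},\,b_{i+1}).
\]
This instance is connected and each variable occurs four times. Together, the two clauses say that $a_i=b_i$ implies $a_{i+1}=b_{i+1}$. So in a satisfying assignment $a_i=b_i$ holds for all $i$ or for none. Changing one variable destroys this, and hence no variable is free. It would be interesting to know which instances with four literals per clause and four occurrences per variable do have linearly many simultaneously free variables.

\end{document}
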